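\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\kk{\mathbb{K}}
\def\a{\alpha}\def\b{\beta}\def\c{\gamma}\def\d{\delta}\def\e{\epsilon}
\def\La{\Lambda}\def\la{\lambda}\def\Sg{\Sigma}\def\p{\partial}\def\ot{\otimes}
\def\aa{\boldsymbol{\alpha}}\def\bb{\boldsymbol{\beta}}\def\xx{\mathbf{x}}
\def\DD{\mathcal{D}}\def\uDH{\underline{D(H)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A surgery formula for twisted Kuperberg invariants]{A surgery formula for twisted Kuperberg invariants of sutured manifolds via twisted Drinfeld doubles}
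\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the twisted Kuperberg invariant of any framed balanced sutured 3-manifold from the universal Reshetikhin--Turaev invariant of a tangle, taken in the twisted Drinfeld double of a Hopf algebra $H$. The formula holds for every finite dimensional Hopf superalgebra and every representation of the fundamental group in $\Aut(H)$, and it has no indeterminacy. L\'opez Neumann proved it up to units for knots in the three-sphere and involutory $H$ with two-sided integrals. It follows that the $GL(n,\C)$-twisted Reidemeister torsion of every balanced sutured manifold is an evaluation of a Reshetikhin--Turaev invariant.
\end{abstract}

\section{Introduction}

A finite dimensional Hopf algebra $H$ leads to invariants of 3-manifolds in two ways. Kuperberg \cite{Kup1,Kup2} reads a tensor network off a Heegaard diagram, with coproducts on one family of curves and products on the other. Alternatively, one can form the universal Reshetikhin--Turaev invariant of a surgery link in the Drinfeld double $D(H)$ and evaluate it on an integral, following Hennings \cite{Hen}. When $D(H)$ is ribbon, Chang and Cui \cite{CC} showed that the two numbers agree for every closed 3-manifold and a suitable framing of it.

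\medskip

Both constructions can be twisted by a homomorphism $\rho$ from the fundamental group to $\Aut(H)$. On the Heegaard side, L\'opez Neumann \cite{LN1} defined an invariant $I_H^\rho(M,\c)$ of balanced sutured manifolds, which is twisted Reidemeister torsion when $H$ is an exterior algebra. On the other side, Virelizier's twisted Drinfeld double $\uDH$ \cite{Vir} and Turaev's theory of $G$-tangles \cite{Tur} give a universal invariant $Z^\rho(T)$ of tangles. The main theorem of \cite{LN2} links the two. If $T$ is a long knot with closure $K\subset S^3$ and $P_H^\rho(K)$ is the normalized counit of $Z^\rho(T)$, then
\begin{equation}\label{eq:old}
P_H^\rho(K)\doteq I_H^\rho(M,\c),
\end{equation}
where $(M,\c)$ is the exterior of $K$ with two meridional sutures. Here $H$ is involutory with two-sided integral and cointegral, the character $r_H$ of Subsection \ref{subs:int} has a square root on the image of $\rho$, and equality holds up to a sign and a value of $r_H\circ\rho$.

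The other comparison theorems known to us concern closed manifolds and links in them; see \cite{TV} for semisimple graded categories and \cite{BC,BCG} for recent untwisted results. They do not reach manifolds such as the complement of a Seifert surface, where $R_\pm$ have positive genus.

\medskip

The aim of this paper is to remove from \eqref{eq:old} the restrictions on the manifold, on the Hopf algebra and on the representation, together with the indeterminacy. We consider tangles $T$ in a ball whose components play four roles. A component may be drilled out and given a meridional suture, used for surgery, or drilled out with its tube added to $R_+$ or to $R_-$. This produces a sutured manifold $(M_T,\c_T)$. Let $\La$ be a left cointegral and $\la$ a right integral of $H$. To the four roles we assign, in this order, the functionals
\[
1\ot\e,\qquad \La\ot\la,\qquad \La\ot\e,\qquad 1\ot\la
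\]
on $H^*\ot H$. The first is the counit of the double and the second is its integral; the last two account for the genus of $R_\pm$. Evaluating $Z^\rho(T)$ on them gives, after an explicit normalization, a scalar $J_H^\rho(T)$.

For non-involutory $H$ the Kuperberg side depends on a framing $f$, and we write it as $I_H^\rho(M,\c,f)$. A diagram $T$ determines a framing $f_T$ of $M_T$, and $f+n$ denotes $f$ modified in a ball by $n\in\pi_3(SO(3))=\Z$. Our main theorem (Theorem \ref{thm:main}) says that
\begin{equation}\label{eq:new}
I_H^\rho(M_T,\c_T,f_T+n)=\kappa^n\,J_H^\rho(T)
\end{equation}
for \emph{every} finite dimensional Hopf superalgebra $H$ and \emph{every} $\rho$, where $\kappa=(-1)^{|\La|}r_H(S^2)$. It also says that \emph{every} framed balanced sutured manifold has the form $(M_T,\c_T,f_T+n)$ after attaching product handles, which do not change the invariant. In particular, \eqref{eq:new} covers links in all closed 3-manifolds and all Seifert surface complements. As a corollary, the $GL(n,\C)$-twisted torsion of any balanced sutured manifold comes from the twisted double of an exterior algebra (Corollary \ref{cor:torsion}). In \cite{LN2} this was obtained for knots in $S^3$ and $SL(n,\C)$.

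\medskip

The proof identifies the whole of $Z^\rho(T)$ with a Kuperberg tensor (Proposition \ref{prop:tensor}); equation \eqref{eq:old} concerns one matrix coefficient of it. We use the Wirtinger Heegaard diagram and the normal ordering of \cite{LN2}, and we draw the surgery link on the Heegaard surface as in \cite{CC}. An untwisted description of the universal invariant by triangulations is due to Suzuki \cite{Suz}, and the use of even surgery to avoid a ribbon element goes back to Sawin \cite{Saw}. Since \cite{LN1} treats only involutory algebras, we include a construction of the left side of \eqref{eq:new}. It is Kuperberg's network with integrals replaced by traces, in the spirit of the invariants of closed framed manifolds in \cite{MST} and of the calculus of \cite{BP}.

\medskip

The paper is organized as follows. Section \ref{sec:hopf} collects the algebra. In Section \ref{sec:tangles} we define $M_T$ and $J_H^\rho(T)$, and in Section \ref{sec:kup} we define $I_H^\rho(M,\c,f)$. Section \ref{sec:main} contains the main theorem and its corollaries.

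\section{Hopf algebras and their twisted doubles}\label{sec:hopf}

This section fixes conventions, which are those of \cite{LN2}, and records one identity for integrals.

\subsection{Notation}
Throughout, $H$ is a finite dimensional Hopf algebra in super-vector spaces over a field $\kk$; ordinary Hopf algebras are the purely even case. A formula in Sweedler notation stands for the corresponding tensor network, so Koszul signs are implicit, and $\Tr$ is the supertrace. The antipode $S$ is invertible and commutes with $\Aut(H)$, and $S^2\in\Aut(H)$.

\subsection{Integrals and traces}\label{subs:int}
Choose $\La\in H$ and $\la\in H^*$ with
\[
y\La=\e(y)\La,\qquad \la(y_{(1)})y_{(2)}=\la(y)1,\qquad \la(\La)=1.
\]
There is a character $r_H:\Aut(H)\to\kk^\times$ with $a(\La)=r_H(a)\La$ and $\la\circ a=r_H(a)\la$. Put
\[
\sigma=(-1)^{|\La|},\qquad \Pi(y)=\la(y)\La,\qquad \kappa=\Tr(S^2\Pi)=\sigma\, r_H(S^2).
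\]
Radford's trace formula states that, for an even map $F:H\to H$,
\begin{equation}\label{eq:radford}
\Tr(F)=\sigma\,\la\big(S(\La_{(2)})F(\La_{(1)})\big).
\end{equation}
See \cite[Theorem 10.4.1]{Rad}, and \cite{Kup2} or \cite[Section 2.3]{LN2} for the super case.

\begin{lemma}\label{lem:pinch}
We have $\Tr\big(h\mapsto S^2(h_{(2)})F(h_{(1)})\big)=\Tr(F\Pi)$. The same holds for partial traces, when $F$ has further inputs and outputs.
\end{lemma}

\begin{proof}
The left side is $\Tr(FQ)$ for an even map $Q$ that does not depend on $F$. For even $F:H\to H$, formula \eqref{eq:radford} turns it into
\[
\sigma\la\big(S(\La_{(3)})S^2(\La_{(2)})F(\La_{(1)})\big)=\sigma\la(F(\La))=\Tr(F\Pi).
\]
Hence $Q=\Pi$.
\end{proof}

\subsection{The twisted double}
The twisted double $\uDH$ is a family of algebras $D_a=H^*\ot H$, indexed by $a\in\Aut(H)$. Each contains $H$ and $H^*$ as subalgebras, with $p\ot y=p\cdot y$ and $(pq)(u)=p(u_{(1)})q(u_{(2)})$. In $D_a$,
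\begin{equation}\label{eq:cross}
y\cdot q=\Big(u\mapsto q\big(S^{-1}a^{-1}(y_{(3)})\,u\,y_{(1)}\big)\Big)\ot y_{(2)}\qquad (y\in H,\ q\in H^*).
\end{equation}
The crossing is $\varphi_a(p\ot y)=(p\circ a^{-1})\ot a(y)$. It maps $D_b$ to $D_{aba^{-1}}$, and the square of the antipode of $\uDH$ is $\varphi_{S^2}$. With dual bases $h_i,h^i$, the $R$-matrix in $D_a\ot D_b$ is $\sum a(h_i)\ot h^i$, and its inverse is $\sum Sa(h_i)\ot h^i$.

\section{Universal invariants of tangles and their evaluations}\label{sec:tangles}

Here we describe the tangles that present sutured manifolds, recall the universal invariant, and define the right side of \eqref{eq:new}.

\subsection{Admissible diagrams}
Let $P$ be a rectangle, the \emph{page}, and let $B=P\times[-1,1]$. The front face $P\times\{1\}$ is $R_+$, the back face is $R_-$, and the sides form the suture. We consider oriented, blackboard framed tangle diagrams $T$ in $P$ without closed components. All endpoints lie on the bottom edge, and both strands point upwards at every crossing. An \emph{edge} of $T$ is a maximal arc that passes through no undercrossing.

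We call $T$ \emph{admissible} if the tangent to each component turns by $+\pi$ in total, and the endpoints are divided into consecutive blocks of three kinds. The blocks also determine a sutured manifold $(M_T,\c_T)$, obtained from $B$ as follows.
\begin{itemize}
\item A \emph{string block} consists of the terminal and the initial point of one component, in this order along the bottom edge. Push the terminal point to $R_-$ and the initial point to $R_+$, drill out the component, and make its tube a suture.
\item A \emph{surgery block} has the same form. Join the two ends and do surgery on the resulting framed knot.
\item A \emph{handle block} involves two components $T_-,T_+$. It consists of the terminal points of $T_-$ and $T_+$ followed by the initial points of $T_-$ and $T_+$. Push both ends of $T_\pm$ to $R_\pm$, drill out $T_\pm$, and add its tube to $R_\pm$.
\end{itemize}
For example, a single string block gives a knot exterior with two meridional sutures. Surgery blocks alone give a closed manifold minus a ball.

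The writhe and the rotation number of a knot diagram have opposite parity, and two curls of opposite sign can change the rotation number by $\pm2$. So the turning condition can be achieved exactly when every component has even self-writhe.

\subsection{The universal invariant}
Take a basepoint on the front face and a homomorphism $\rho:\pi_1(M_T)\to\Aut(H)$. We view $\rho$ as a flat bundle of Hopf algebras, whose transport along a loop $\d$ is $\rho(\d)^{-1}$. Paths that stay in front of $T$ trivialize this bundle. Label each edge by the value of $\rho$ on the meridian that passes behind it from left to right. Passing behind an edge with label $a$ from right to left then applies $a$ to the coordinates.

Place beads as in \cite[Section 3.2]{LN2}. Let $a$ be the label of the overstrand at a crossing.
\begin{itemize}
\item At a positive crossing the overstrand carries $a(h_i)$. The understrand carries $h^i$, followed by a white bead $\varphi_a$.
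\item At a negative crossing the overstrand carries $Sa(h_i)$. The understrand carries a white bead $\varphi_a^{-1}$, followed by $h^i$.
\end{itemize}
Apply $\varphi_{S^2}^{\vartheta}$ to each black bead, where $\vartheta$ is the number of counterclockwise full turns made by the strand since its initial point. Then follow each component, multiplying the black beads from right to left and applying each white bead to the product formed so far. For a tangle with $N$ components the result is
\[
Z^\rho(T)\in(H^*\ot H)^{\ot N}=\End(H^{\ot N}).
\]

If $\uDH$ is ribbon over a subgroup containing the image of $\rho$, this is the invariant of \cite{LN2}. Indeed, that definition puts a pivot on each rightward cap and its inverse on each rightward cup. Conjugation by the pivot is $\varphi_{S^2}$, so collecting the pivots produces our factors $\varphi_{S^2}^\vartheta$. The pivots then cancel by the turning condition.

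\subsection{Evaluation}
Let $a_i\in\Aut(H)$ be the automorphism obtained by composing the white beads on the $i$-th component. Let $E\in\End(H^{\ot N})$ be the tensor product of the following maps, one for each block:
\begin{align*}
y&\mapsto\e(y)1 &&\text{(string)},\\
y&\mapsto\Pi(y) &&\text{(surgery)},\\
y_-\ot y_+&\mapsto\e(y_+)\,1\ot\Pi(a_-^{-1}y_-) &&\text{(handle)}.
\end{align*}
Here $a_-$ is the automorphism $a_i$ of the component $T_-$. If there are $m$ surgery and handle blocks in all, we set
\[
J_H^\rho(T)=\sigma^m\Tr\big(Z^\rho(T)\circ E\big).
\]
This is $Z^\rho(T)$ evaluated on the four functionals of the introduction and multiplied by $\prod r_H(a_-)^{-1}$. Writing it as a trace fixes the signs when $\La$ is odd.

\section{Twisted Kuperberg invariants of framed sutured manifolds}\label{sec:kup}

We now define the left side of \eqref{eq:new}. We first attach a scalar to a Heegaard diagram with some extra data. We then show that diagrams of the same framing are related by moves that preserve this scalar.

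\subsection{Framings}\label{subs:framings}
Sutured manifolds are connected, oriented and balanced \cite{Ju}. Thus $\p M=R_-\cup\c\cup R_+$, where $\c$ is a nonempty union of annuli $S^1\times[-1,1]$, the surfaces $R_\pm$ have no closed components, and $\chi(R_-)=\chi(R_+)$.

A \emph{combing} is a nowhere zero vector field $v$ that enters along $R_-$, exits along $R_+$, and is tangent to the intervals of $\c$. A \emph{framing} $f=(v,w)$ is a combing with a nowhere zero section $w$ of $TM/v$. Both are considered up to homotopy.

Framings exist if $\chi(R_-\cap F)=\chi(R_+\cap F)$ for every component $F$ of $\p M$, for instance for link exteriors or when $\p M$ is connected. Indeed, the Euler class of $TM/v$ is $2x$ for some $x\in H^2(M)$, and it vanishes on $\p M$. So $x$ lifts to $H^2(M,\p M)$, and changing $v$ by this lift kills the Euler class.

Modifying $f$ in a ball by $n\in\pi_3(SO(3))\cong\Z$ gives a framing $f+n$; the generator is fixed after Lemma \ref{lem:rotation}. The map $(M,\p M)\to(SO(3),SO(2))$ comparing $f+n$ with $f$ has degree $\pm2n$. Hence the framings $f+n$ are pairwise non-homotopic.

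\subsection{Framed diagrams}
Let $(\Sg,\aa,\bb)$ be a Heegaard diagram of $(M,\c)$ with $d$ curves in each family. It splits $M$ into compression bodies $U_\a\supset R_-$ and $U_\b\supset R_+$, and $\Sg$ is oriented as part of $\p U_\a$. A \emph{marking} is a choice of points $\xx=\{x_1,\dots,x_d\}$ with $x_i\in\a_i\cap\b_i$, for some numbering of the curves. Any diagram can be marked after an isotopy.

A marked diagram $\DD$ determines a combing $v_\DD$, the one used in \cite{OS,HR}. Take a gradient-like field inducing the diagram. We can arrange that it is $(-\xi_1,\xi_2,\xi_3(1-\xi_3))$ in coordinates near the flow line through $x_i$, with $\Sg=\{\xi_3=\frac12\}$. Cancel the two zeros as in \cite{Mil}, by lowering the third component near the flow line until it is negative on the axis. Outside small discs $\Delta_i$ around the $x_i$, the field $v_\DD$ is transverse to $\Sg$ and identifies $TM/v_\DD$ with $T\Sg$.

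Let $w$ be a nowhere zero vector field on $\Sg\setminus\xx$. Each curve of the diagram has two push-offs; orient each so that the curve lies on its left. We call $w$ \emph{adapted} if all these push-offs have winding number $1$ with respect to $w$. This forces $w$ to have index $-2$ at each $x_i$. Conversely, if the index is $-2$, it suffices to check one push-off of each curve. A \emph{framed diagram} is a marked diagram with an adapted field.

\begin{lemma}\label{lem:adapted}
The field $w$ extends from $\Sg\setminus\bigcup\Delta_i$ to a nowhere zero section of $TM/v_\DD$ if and only if it is adapted. The extension is unique up to homotopy.
\end{lemma}

\begin{proof}
Write $U_\a$ as $R_-\times[0,1]$ with 1-handles attached, so that $v_\DD$ is vertical on the product. The field extends over the feet of the handles, and so over the product, exactly when the push-offs of the $\a_i$ have winding number $1$. It is then defined on the boundary of the $i$-th handle minus $\Delta_i$. This is a disc, so the field extends over the handle. The same applies to $U_\b$. The two extensions over $\Delta_i$ are homotopic, and the whole extension is unique, because $\pi_k(S^1)=0$ for $k\geq2$.
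\end{proof}

Thus a framed diagram represents a framing $f_\DD$.

\subsection{Tensors from framed diagrams}\label{subs:bracket}
Orient $\a_i$ and $\b_i$ so that $(\dot\a_i,\dot\b_i)$ is a positive orthogonal basis at $x_i$. Regard both curves as arcs from $x_i$ to itself. On these arcs choose continuous real lifts $\theta_\a,\theta_\b$ of the angle from $w$ to the tangent vector.

Near $x_i$, extend $\dot\a_i$ and $\dot\b_i$ to constant vector fields. Then $\theta_\a$ and $\theta_\b$ extend to each of the four quadrants at $x_i$, from the two half-curves bounding it. We normalize the lifts by requiring $\theta_\b-\theta_\a=\pi/2$ in the quadrant between the outgoing half of $\a_i$ and the incoming half of $\b_i$. Since $w$ is adapted, it follows that
\begin{equation}\label{eq:quadrants}
\theta_\b-\theta_\a=\begin{cases}\pi/2&\text{between an incoming and an outgoing half,}\\-3\pi/2&\text{in the other two quadrants.}\end{cases}
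\end{equation}
To each unmarked intersection point $z$ we assign the \emph{exponent}
\[
k_z=\big\lceil(\theta_\b(z)-\theta_\a(z))/\pi\big\rceil .
\]
It is odd exactly when $(\dot\a,\dot\b)$ is a positive basis at $z$.

Let $\rho:\pi_1(M)\to\Aut(H)$ be given, and let $H_i$ be the fibre of the associated flat bundle at $x_i$. Define $F_\DD\in\End(H_1\ot\dots\ot H_d)$ in three steps.
\begin{enumerate}
\item Apply an iterated coproduct to the $i$-th input, with one leg for each unmarked point of $\a_i$, in order.
\item For $z\in\a_i\cap\b_j$, transport its leg along $\a_i$ from $x_i$ to $z$, apply $S^{k_z}$, and transport it along $\b_j$ to $x_j$.
\item Multiply the legs on $\b_j$ in order, from left to right, to get the $j$-th output.
\end{enumerate}
An empty coproduct is $\e$ and an empty product is $1$. The \emph{bracket} of the diagram is
\[
\langle\DD\rangle=\Tr F_\DD .
\]
Adding $2\pi$ to both lifts at $x_i$ conjugates $F_\DD$ by $S^2$ on $H_i$. Reversing $\a_i$ and $\b_i$ and adding $\pi$ to both lifts conjugates it by $S$. So the bracket does not depend on these choices. It is also unchanged by homotopies of $w$ and by ambient isotopies of the whole diagram.

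\subsection{Moves}
We use three moves on framed diagrams.
\begin{itemize}
\item An \emph{isotopy} of $\aa$ or $\bb$ that fixes the marked points and the tangent lines there.
\item A \emph{handleslide} of one curve over another, along a band that avoids the marked points.
\item A \emph{stabilization}, that is, connected sum with a torus carrying two curves that meet in a single, marked point.
\end{itemize}
The field $w$ is unchanged, except that it is extended over the new torus.

\begin{lemma}\label{lem:moves}
These moves preserve $f_\DD$ and $\langle\DD\rangle$.
\end{lemma}

\begin{proof}
Isotopies and handleslides come from deformations of the gradient-like field supported away from $\Sg$ and from the flow lines through $\xx$. So they preserve the framing, and $w$ stays adapted. A stabilization creates a pair of zeros that $v_\DD$ cancels again. It multiplies the bracket by $\Tr(h\mapsto\e(h)1)=1$.

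A generic isotopy creates and removes bigons with unmarked corners. The exponents at the two corners are $k$ and $k+1$, where $k$ is even if the sides are parallel and odd if they are antiparallel. In both cases the two legs multiply to $S^k(h_{(1)}S(h_{(2)}))$ or $S^k(S(h_{(1)})h_{(2)})$. These equal $\e(h)1$.

Now let $\a_1$ slide over $\a_2$. After an isotopy and a choice of orientations, the band is short and lands on the right of $\a_2$ just after $x_2$. The new curve makes a detour parallel to $\a_2$, in the same direction. The two U-turns at the band contribute $-2\pi$ to its angle and the detour contributes $2\pi$. So the exponents on the rest of $\a_1$ do not change.

Let $F$ be the old network, viewed as a map from the input of $\a_2$ to the output of $\b_2$, with its other legs left open. Let $y$ be the leg that feeds the detour, transported to $x_2$. Apply an even power of $S$ to $y$ so that the exponents on the detour agree with those on $\a_2$. At a point of $\a_2$ with exponent $k$, the $\b$ curve meets $\a_2$ first if $k$ is even and the detour first if $k$ is odd. Either way it collects $S^k(h_{(i)}y_{(i)})$. Finally the detour crosses $\b_2$ just before $x_2$, with exponent $-1$ by \eqref{eq:quadrants}. The new trace over $H_2$ is therefore
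\[
\Tr\big(h\mapsto F(hy_{(1)})S^{-1}(y_{(2)})\big)=\Tr\big(h\mapsto F(hS^{-1}(y_{(2)})y_{(1)})\big)=\e(y)\Tr F,
\]
which gives back the old bracket.

Arrange a slide of $\b_1$ over $\b_2$ in the same way. At each point of $\b_2$ the $\a$ curve now supplies two legs, and the detour receives the first factor of $\Delta(S^kh_{(i)})$. At its end the detour crosses $\a_2$ just after $x_2$, with exponent $1$. So we take the trace of $h\mapsto F(h_{(2)})_{(2)}$, while the detour collects $F(h_{(2)})_{(1)}S(h_{(1)})$. By cyclicity, this is the trace of $u\mapsto F(u_{(3)})$, with the detour collecting $u_{(1)}S(u_{(2)})$. The detour thus contributes the unit.
\end{proof}

The \emph{half rotation} $r_i$ is the diffeomorphism of $\Sg$ that turns a small disc around $x_i$ counterclockwise by $\pi$. Applying it to $\aa$ alone gives a new framed diagram with the same field $w$.

\begin{lemma}\label{lem:rotation}
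This operation changes $f_\DD$ by a generator of $\pi_3(SO(3))$, the same for all diagrams. At the marked point of a stabilization, one of $r_i^{\pm1}$ multiplies the bracket by $\kappa$.
\end{lemma}

\begin{proof}
In the coordinate $\zeta=\xi_1+\sqrt{-1}\,\xi_2$ on $\Delta_i$, the horizontal part of $v_\DD$ is $-\bar\zeta$. Rotation by $\theta$ turns it into $-e^{2\sqrt{-1}\theta}\bar\zeta$. The operation inserts this family, for $0\le\theta\le\pi$, in a collar of $\Delta_i$. The preimage of the downward direction is still the axis, and its Pontryagin framing acquires one full twist. So the combing changes in a ball by the Hopf map. Since $\pi_3(SO(3))\to\pi_3(S^2)$ is an isomorphism, the first claim follows. This is the bigon case of the grading formula of \cite{HR}.

On the stabilizing torus, a half rotation creates two new intersection points and two bigons. For one of the two directions, the bigons lie in the quadrants where $\theta_\b-\theta_\a=\pi/2$. Both new exponents are then $2$, and the two curves meet the new points in opposite orders. The torus contributes $\Tr(h\mapsto S^2(h_{(2)})S^2(h_{(1)}))$, which is $\kappa$ by Lemma \ref{lem:pinch}.
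\end{proof}

We let $f+1$ be the framing produced by the half rotation that contributes $\kappa$.

\subsection{Invariance}
Fix $\Sg$, $U_\a$ and $d\geq2$ points $\xx$, each with a tangent line. Consider complete systems of attaching curves for $U_\a$ in which each curve contains exactly one of the points and is tangent to its line. Write $[\aa]$ for the class of such a system under the isotopies and handleslides above.

Let $\Gamma$ be the fundamental group of the space of $d$ unordered points with tangent lines in $\Sg$. It acts on $\Sg$ by diffeomorphisms isotopic to the identity, and so it acts on the classes $[\aa]$. This action is transitive. Indeed, any two systems for $U_\a$ are related by ordinary isotopies and handleslides \cite[Section 2]{JTZ}. The bands can be chosen to avoid the marked points, and two marked systems that are isotopic without their markings differ by an element of $\Gamma$.

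Let $\mu:\Gamma\to H_1(\Sg)$ send a braid to the sum of its strands. It is onto. Its kernel is generated by the half rotations and by the half twists $t_\d$ along embedded arcs $\d$ joining two marked points. This is because half twists are the meridians of the diagonal in $\mathrm{Sym}^d\Sg$, and $\pi_1(\mathrm{Sym}^d\Sg)=H_1(\Sg)$. Moving a singularity of index $-2$ across a curve changes its winding number by $\pm2$. Hence, with a suitable sign for Poincar\'e duality,
\begin{equation}\label{eq:push}
\phi_*w-w=2\,\mathrm{PD}\,\mu(\phi)\in H^1(\Sg,\p\Sg)\qquad(\phi\in\Gamma).
\end{equation}
We normalize $t_\d$ to exchange the ends of $\d$ counterclockwise, keeping both lines parallel to each other and transverse to $\d$.

\begin{lemma}\label{lem:theta}
If $\d$ joins $x_i$ to $x_j$ and its interior misses $\a_i$, then $t_\d[\aa]=r_i[\aa]=r_j[\aa]$.
\end{lemma}

\begin{proof}
Slide the strands that cross $\d$ over $\a_i$, starting with the one nearest to $x_i$. This clears the interior of $\d$. Now $\a_i$, $\a_j$ and their band sum along $\d$ bound a pair of pants. View it as a thickened theta graph, with $\d$ crossing the middle edge.

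Two of the three boundary curves carry a marked point. A point may slide along its curve. It may also hop across an edge of the graph to the unoccupied curve, without turning its line; such a hop is a handleslide. Neither motion changes the class of the system.

Near a vertex, draw the three edges at angles $2\pi/3$. Let one point travel counterclockwise around the vertex to the third curve. Let the other hop across the middle edge, and then let the first continue to the place just vacated. The points have been exchanged counterclockwise. The line of the second point has not turned, while that of the first has turned three times by $-\pi/3$. At the other vertex the roles of the two points are interchanged. So both $r_i^{-1}t_\d$ and $r_j^{-1}t_\d$ fix $[\aa]$.
\end{proof}

\begin{theorem}\label{thm:inv}
Every framing $f$ of $(M,\c)$ is represented by a framed diagram $\DD$, and
\[
I_H^\rho(M,\c,f):=\langle\DD\rangle
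\]
does not depend on the diagram. Moreover, $I_H^\rho(M,\c,f+n)=\kappa^nI_H^\rho(M,\c,f)$.
\end{theorem}

\begin{proof}
Start with any marked diagram with $d\ge2$. The combing $v_\DD$ is opposite to the gradient-like field along the flow lines through $\xx$. Replacing $\aa$ by $\phi\aa$ changes this 1-chain by $\pm\mu(\phi)$, and $H_1(\Sg)$ maps onto $H_1(M)$. So we can make $v_\DD$ homotopic to any given combing outside a ball. Half rotations then correct it inside the ball. By Lemma \ref{lem:adapted}, every framing is represented.

Let $\DD$ and $\DD'$ represent homotopic framings. By the Reidemeister--Singer theorem for sutured manifolds \cite[Proposition 2.15]{Ju}, \cite{JTZ}, we may stabilize and isotope until they have the same surface $\Sg$, with $d\geq2$. We may also assume that the marked points and tangent lines agree. After a homotopy of $w'$, the framings agree on $\p M$ and are homotopic relative to $\p M$.

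On $\Sg$ the two framings differ by a map $(\Sg,\p\Sg)\to(SO(2),1)$ that is null-homotopic in $SO(3)$. Its class in $H^1(\Sg,\p\Sg)$ is therefore even. By \eqref{eq:push}, we can apply an element of $\Gamma$ to the whole of $\DD'$, which is an ambient isotopy, and arrange that $w'=w$.

By transitivity, $[\aa']=\phi[\aa]$ and $[\bb']=\psi[\bb]$ for some $\phi,\psi\in\Gamma$. The pairs $(\aa,w)$ and $(\aa,\phi^{-1}_*w)$ induce the same framing of $R_-$ relative to its boundary. By \eqref{eq:push}, $\mu(\phi)$ has zero intersection with every loop and proper arc in $\Sg\setminus\aa$. By duality it is an integral combination of the $\a_i$. Pushing $x_i$ once around $\a_i$ fixes $[\aa]$, so we may assume that $\mu(\phi)=0$. Likewise, we may assume that $\mu(\psi)=0$.

Stabilize both diagrams near $\p\Sg$, away from everything used so far. Call the new data $\a_0,\b_0,x_0$, and keep the notation $\aa,\bb$ for the enlarged systems. Consider the group generated by all half rotations and by the half twists along arcs from $x_0$ whose interior misses $\a_0$. It preserves the set $\{r_0^k[\aa]:k\in\Z\}$. This follows from Lemma \ref{lem:theta}, because half rotations commute with one another and a half twist interchanges the half rotations at its ends.

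This group contains the half twist along any arc $\d$ in the old surface. To see this, join $x_0$ to one end of $\d$ by an arc $\d'$ whose interior misses $\d$ and $\a_0$. Up to half rotations, $t_{\d'}$ conjugates $t_\d$ to the half twist along an arc from $x_0$ that follows $\d'\cup\d$. Hence the group contains $\phi$, and $[\aa']=r_0^k[\aa]$ for some $k$. In the same way, $[\bb']=r_0^l[\bb]$.

After applying $r_0^{-l}$ to the whole diagram, we see that $\DD'$ is related by moves to $(\Sg,r_0^{k-l}\aa,\bb,\xx,w)$. By Lemmas \ref{lem:moves} and \ref{lem:rotation}, $f_{\DD'}=f_\DD\pm(k-l)$. So $k=l$ and the brackets agree. The last assertion follows from Lemma \ref{lem:rotation}.
\end{proof}

\begin{remark}\label{rem:product}
Attaching a \emph{product handle} means attaching a band to $\Sg$ along its boundary. The framing and $\rho$ can be extended over the handle, and no such extension changes the bracket.
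\end{remark}

\begin{remark}\label{rem:LN}
Suppose that $S^2=\mathrm{id}$ and that $\La,\la$ are two-sided, and apply \eqref{eq:radford} to each of the $d$ traces. Each $\a$ curve then carries the iterated coproduct of $\La$, and each $\b$ curve carries a product followed by $\la$. There is an antipode at each point where $(\dot\a,\dot\b)$ is positive, the marked points included. Transport along $\a_i$ gives the terms of the Fox derivatives of its relator. This is the network of \cite[Section 4.3]{LN2}, where all curves are read in the opposite direction. So $I_H^\rho(M,\c,f)$ equals the invariant $I_H^\rho(M,\c)$ of \cite{LN1,LN2}, up to the indeterminacy $(\pm1)^{|\La|}r_H(\rho(\d))$ of the latter.
\end{remark}

\section{The surgery formula via twisted Drinfeld doubles}\label{sec:main}

We first express $Z^\rho(T)$ as a Kuperberg tensor. We then close it up to a framed diagram of $M_T$, and show that all framed sutured manifolds arise in this way. The main theorem follows in Subsection \ref{subs:main}.

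\subsection{From tangles to Heegaard surfaces}
Let $T$ be admissible. From now on we travel along each component \emph{against} its orientation, and the words start, end, first, last, left and right refer to this direction. A component starts going up and ends going down. Let $\theta$ be the continuous angle of the direction of travel, so that $\theta$ goes from $\pi/2$ to $-\pi/2$. Passing behind an edge with label $a$ from left to right now applies $a$.

Put $T$ in front of the page $P\times\{0\}$, dipping behind it at the undercrossings and at the endpoints. Add to the page a tube around each edge, with a first and a last foot. On the resulting surface we draw the following curves.
\begin{itemize}
\item For each edge $e$, the curve $\b_e$ follows $e$ on the page from the first foot to the last, and returns along the back of the tube.
\item For each undercrossing $c$, the curve $\a_c$ is a counterclockwise circle in the page around the two feet adjacent to $c$. It meets the arriving edge, the overstrand, the departing edge and the overstrand again.
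\item For each component, the arc $\ell$ follows it along the fronts of the tubes, and along the page between consecutive feet. It misses the $\a_c$ and crosses the overstrand at each undercrossing.
\end{itemize}
Let $x_e$ be a point of $e$ just before its last foot. If $e$ ends at an undercrossing $c$, we take $x_e$ to be the point where $e$ arrives at $\a_c$.

Let $w$ be constant on the page, outside small discs that each contain a point $x_e$ and the foot next to it. Extend $w$ over each disc and its tube with one singularity at $x_e$, which has index $-2$. Twist it along the tube so that the right push-off of $\b_e$ has winding number $1$. The outer push-off of $\a_c$ is isotopic to a planar circle, so it has winding number $1$ too.

\begin{lemma}\label{lem:tube}
With respect to $w$, the arc $\ell$ turns along each tube and its disc by the same angle as the corresponding edge turns in the page.
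\end{lemma}

\begin{proof}
Let these angles be $\eta$ and $\eta'$ respectively. In the complement of $x_e$, the right push-off of $\b_e$ is isotopic to the following loop. Follow the edge on its right, make a left U-turn beyond the last foot, return along $\ell$, and make a left U-turn before the first foot. Hence $2\pi=\eta'+\pi-\eta+\pi$.
\end{proof}

So we may use $\theta$ as the angle function on the edges and, on the page, on the arcs $\ell$.

\subsection{The universal invariant as a Kuperberg tensor}
Apply the rules of Subsection \ref{subs:bracket} to these curves, with a marked point for each undercrossing. Each arc $\ell$ carries an extra input, in the coordinates at its start. The last edge of each component is treated as an arc and carries an extra output. Along each edge we use the coordinates on its right side. Taking the trace over the marked points gives an element $W^\rho(T)\in\End(H^{\ot N})$.

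\begin{proposition}\label{prop:tensor}
We have $W^\rho(T)=(a_1^{-1}\ot\dots\ot a_N^{-1})\circ Z^\rho(T)$.
\end{proposition}

\begin{proof}
Consider a crossing $c$. Let $a$ be the label of the overstrand and $b$ that of the arriving edge. Let $j$ be the value of $\vartheta$ on the overstrand minus its value on the understrand.

Measure angles from the direction of the understrand. The overstrand has angle $2\pi j-\pi/2$ if $c$ is positive and $2\pi j+\pi/2$ if $c$ is negative. By \eqref{eq:quadrants}, the circle $\a_c$ starts with angle $-\pi/2$. At its three unmarked points it has angles $0,\pi/2,\pi$, while $\ell$ has angle $0$.

Let $y$ be the input of $\a_c$. Let $\bar u$ be the leg of $\ell$ at $c$, in the coordinates on the right of the overstrand. The exponents and the transport give the following maps on the four legs:
\[
\begin{array}{c|cccc}
 & y_{(1)} & y_{(2)} & y_{(3)} & \bar u\\ \hline
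c\text{ positive} & S^{2j} & a^{-1} & S^{2j-1}b^{-1} & S^{2j}\\
c\text{ negative} & S^{2j+1}a & a & S^{2j}ab^{-1} & S^{2j+1}
\end{array}
\]
The overstrand meets $y_{(3)},\bar u,y_{(1)}$ in this order if $c$ is positive, and in the opposite order if $c$ is negative. So the factor collected by the overstrand and the first factor on the departing edge are
\begin{align}
&S^{2j}\big(S^{-1}b^{-1}(y_{(3)})\,\bar u\,y_{(1)}\big)\quad\text{and}\quad a^{-1}(y_{(2)})&&\text{if $c$ is positive},\label{eq:pos}\\
&S^{2j}\big(Sa(y_{(1)})\,S(\bar u)\,ab^{-1}(y_{(3)})\big)\quad\text{and}\quad a(y_{(2)})&&\text{if $c$ is negative}.\label{eq:neg}
\end{align}
The trace identifies $y$ with the product collected along the arriving edge.

Now compute $Z^\rho(T)$ in the direction of travel. We multiply beads from left to right and apply the inverses of the white beads. The partial product is kept in the form $p\ot y$, starting from $\e\ot1$, with the indices of the $R$-matrices as open legs. The two powers of $S^2$ at a crossing may be combined into $S^{2j}$ on the overstrand. An overcrossing simply multiplies $y$ on the right by its bead.

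At a positive undercrossing we apply $\varphi_a^{-1}$ and then multiply by $h^i$ in $D_{a^{-1}ba}$. By \eqref{eq:cross}, $y$ becomes $a^{-1}(y_{(2)})$, and the $H^*$ factor is multiplied on the right by
\[
u\mapsto h^i\Big(a^{-1}\big(S^{-1}b^{-1}(y_{(3)})\,a(u)\,y_{(1)}\big)\Big).
\]
Contracting with the bead $S^{2j}a(h_i)$ on the overstrand gives \eqref{eq:pos}.

At a negative undercrossing we first multiply by $h^i$ in $D_b$ and then apply $\varphi_a$. The new factor of $p$ is $u\mapsto h^i(S^{-1}b^{-1}(y_{(3)})\,u\,y_{(1)})$, and $y$ becomes $a(y_{(2)})$. Contracting with $S^{2j+1}a(h_i)$ gives \eqref{eq:neg}. In both cases $\bar u=a(u)$.

The factors of $p$ are multiplied in the order of travel, which is the coproduct along $\ell$. The action of the white beads on $p$ is the transport along $\ell$. So the two computations produce the same tensor network. At the end of the $i$-th component we have its factor of $Z^\rho(T)$ transformed by $\varphi_{a_i}^{-1}$. Reading the input in the coordinates at the start of $\ell$ undoes this on $H^*$, and leaves $a_i^{-1}$ on the output.
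\end{proof}

\subsection{Closing up}
The curves $\a_c$ and $\b_e$ form the Heegaard diagram of a bridge presentation. It describes the exterior of $T$ with all endpoints pushed to $R_-$. Here $\b_e$ bounds the disc between the tube and the page, and $\a_c$ bounds a disc behind the undercrossing. We now modify this diagram, block by block, to get a framed diagram $\DD_T$ of $M_T$.

\medskip

\emph{String blocks.} Discard $\ell$. Discard also the last tube and its $\b$ curve, leaving a hole at the first foot of that tube. This moves the end of the component to $R_+$ and creates a meridional suture.

\medskip

\emph{Surgery blocks.} Close $\ell$ by a clockwise U-turn near the bottom of the page and add it to $\aa$. This attaches a 2-handle along the blackboard longitude, which performs the surgery.

We place the starting foot of the component higher than its ending foot. On its way up, $\ell$ then runs beside the last edge $e$ in the opposite direction, and each has the other on its right. Push a finger of $\ell$ across $e$, so that the first of the two new points along $e$ is $x_e$. Mark this point.

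The left push-off of $\ell$ avoids the finger. By Lemma \ref{lem:tube} it turns by $-2\pi$ in the direction of travel, so $w$ is adapted.

\medskip

\emph{Handle blocks.} Discard the arc $\ell$ of $T_-$. Close the arc $\ell$ of $T_+$ as above, passing below the last foot of $T_-$. It now runs up beside the last edge of $T_-$, and we create a finger and a marked point there. Omit the curve $\b_e$ of the last edge $e$ of $T_+$. Remove the singularity $x_e$ by cutting a notch to it from the bottom of the page, on the side away from $\ell$. As before, $w$ is adapted.

Let us check that this describes $M_T$. With $\b_e$ present, the diagram would describe surgery on the closure $K$ of $T_+$. Omitting $\b_e$ drills out the cocore of its 2-handle, which is a meridian of $K$ joined to the front face by an arc. Take this arc in front of the notch. After the surgery, the meridian is isotopic to the core of the surgery torus. Drilling it out therefore leaves the exterior of $K$ and of an arc from $K$ to the front face. This is the exterior of $T_+$ with both ends on $R_+$.

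The identification is the identity on the notched surface, except near one cross-section of the last tube of $T_+$. That tube carries no intersection points. So the transports computed in Proposition \ref{prop:tensor} remain valid.

\medskip

With $m$ the number of surgery and handle blocks, we define
\[
f_T=f_{\DD_T}-m .
\]
This framing does not depend on $H$ or $\rho$.

\begin{proposition}\label{prop:closed}
We have $\langle\DD_T\rangle=\kappa^mJ_H^\rho(T)$.
\end{proposition}

\begin{proof}
Discarding an arc $\ell$ amounts to inserting $1$ in the corresponding input of $W^\rho(T)$. Omitting the $\b$ curve of a last edge amounts to applying $\e$ to its output.

It remains to examine a finger. Its unmarked point is last on $\ell$ and first on $\b_e$. The bigon lies in a quadrant where $\theta_\b-\theta_\a=\pi/2$, and the U-turn raises this difference to $3\pi/2$. So the exponent is $2$. By Lemma \ref{lem:pinch}, the finger and its trace connect the output of $e$ to the input of $\ell$ through $\Pi$.

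After leaving the marked point, $\ell$ turns right by $\pi/2$. Thus $\theta_\b-\theta_\a=\pi$ where $\ell$ runs up beside $e$. The function $\theta$ used in $W^\rho(T)$ gives $-\pi$ there. Hence every exponent on $\ell$ is larger by $2$ than in $W^\rho(T)$, and the connecting map is in fact $S^2\Pi=r_H(S^2)\Pi$.

For a surgery component $a_i$ is the identity, because its longitude is null-homotopic in $M_T$. Also $\e\circ a_i^{-1}=\e$ for every component. Proposition \ref{prop:tensor} now gives
\[
\langle\DD_T\rangle=r_H(S^2)^m\Tr(Z^\rho(T)\circ E)=\kappa^mJ_H^\rho(T).\qedhere
\]
\end{proof}

\subsection{Tangle presentations}
We use two known results. First, consider framings of a surface of genus at least two with one boundary component. Two of them are related by a diffeomorphism fixing the boundary if their Arf invariants agree \cite[Theorem 2.9]{RW}, \cite{Kaw}. The Arf invariant is $\sum(\omega(u_i)+1)(\omega(v_i)+1)$ modulo $2$, where $u_i,v_i$ is a geometric symplectic basis and $\omega$ is the winding number. Second, every closed spin 3-manifold is obtained by surgery on an evenly framed link in $S^3$, in such a way that the spin structure on the link exterior is that of $S^3$ \cite{Kap}.

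\begin{proposition}\label{prop:exist}
After attaching product handles, every framed sutured manifold $(M,\c,f)$ becomes isomorphic to $(M_T,\c_T,f_T+n)$, for some $n\in\Z$ and some admissible $T$ without string blocks.
\end{proposition}

\begin{proof}
We begin with two properties of $f_T$, for $T$ with $g$ handle blocks and no string blocks.

(a) The field $w$ is constant around the first foot of each component, so each meridian has winding number $\pm1$. Meridians generate the homology of the tangle exterior. Hence $f_T$ induces there the spin structure of $B$.

(b) The meridians and blackboard longitudes of the components $T_\pm$ identify $\p M_T$ with a fixed surface, and they form a basis of its first homology. Their winding numbers do not depend on $T$. For the meridians this is clear. The longitude of $T_+$ is represented by the right push-off of the omitted curve $\b_e$, which has winding number $1$. The longitude of $T_-$ is represented by its arc $\ell$, closed up near the block by a fixed path that avoids $\aa$. Its winding number is fixed by Lemma \ref{lem:tube} and the turning condition.

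Thus $f_T$ restricts to a fixed homotopy class $w_g$ on the boundary. By (a), its Arf invariant is zero on both $R_+$ and $R_-$.

Now attach product handles to $M$ until the suture is connected and $R_\pm$ have genus at least two. The Arf invariants of $f$ on $R_+$ and $R_-$ add up to that of the spin surface $\p M$. This is zero because $\p M$ bounds. If both are $1$, attach two more handles forming a punctured torus with Arf invariant $1$. So both vanish, and we can identify $\p M$ with the standard surface, for the appropriate $g$, so that $f$ restricts to $w_g$.

Attach 2-handles along the $2g$ meridians. Their winding numbers are odd, so the spin structure extends. We get a spin manifold bounded by a sphere. It contains $2g$ arcs, the cocores, which are framed by the longitudes. Present it by even surgery on a link in $B$, compatibly with the spin structure. Move the arcs off the surgery tori, and open each link component into a surgery block. This gives a framed tangle $T$ and a diffeomorphism $M\to M_T$ extending the identification of the boundaries. On the tangle exterior, $f$ induces the spin structure of $B$.

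For this spin structure, the parity of the winding number of a longitude determines the parity of its self-writhe. Our longitudes have the same winding numbers as those of an admissible diagram, so their self-writhes are even. Hence $T$ has an admissible diagram.

By (a) and (b), $f$ and $f_T$ induce the same spin structure, and after a homotopy they agree on the connected surface $\p M$. The map comparing them therefore lifts to $(M,\p M)\to(S^3,1)$. Such a map is homotopic to one that is constant outside a ball, so $f=f_T+n$.
\end{proof}

\subsection{Main theorem}\label{subs:main}
We can now state the result in full.

\begin{theorem}\label{thm:main}
Let $H$ be any finite dimensional Hopf superalgebra over a field.
\begin{enumerate}
\item For every admissible diagram $T$, every $\rho:\pi_1(M_T)\to\Aut(H)$ and every $n\in\Z$,
\[
I_H^\rho(M_T,\c_T,f_T+n)=\kappa^n\,J_H^\rho(T).
\]
\item For every framed balanced sutured manifold $(M,\c,f)$ there are an admissible diagram $T$ and an integer $n$, independent of $H$, with the following properties. The manifold $(M_T,\c_T,f_T+n)$ is obtained from $(M,\c,f)$ by attaching product handles, and
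\[
I_H^\rho(M,\c,f)=\kappa^n\,J_H^\rho(T)
\]
for every $\rho:\pi_1(M)\to\Aut(H)$, extended in any way over the handles.
\end{enumerate}
\end{theorem}

\begin{proof}
The diagram $\DD_T$ represents $f_T+m$. So (1) follows from Proposition \ref{prop:closed} and Theorem \ref{thm:inv}. Part (2) follows from (1), Proposition \ref{prop:exist} and Remark \ref{rem:product}.
\end{proof}

If $H$ is $\Z$-graded and $h:\pi_1(M)\to\Z$ is a homomorphism, the theorem applies over $\kk(t)$ to the representation $\rho\ot h$ defined by $(\rho\ot h)(\d)(y)=t^{h(\d)\deg y}\rho(\d)(y)$. It then gives an identity of Laurent polynomials.

For knots we obtain an exact form of \eqref{eq:old}, valid whenever its left side is defined.

\begin{corollary}
Suppose that $\uDH$ is ribbon over a subgroup containing the image of $\rho$. Let $T$ be an admissible diagram of writhe zero, with a single string block and closure $K$. Then
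\[
P_H^\rho(K)=I_H^\rho(M_T,\c_T,f_T).
\]
If $H$ is $\Z$-graded, the same holds for the polynomial $P_H^\rho(K,t)$ of \cite{LN2}, with $\rho\ot h$ in place of $\rho$ on the right.
\end{corollary}

\begin{proof}
The diagram $T$ is a long knot with its top end bent down by a leftward cap, which carries no bead. In writhe zero, $P_H^\rho(K)$ is by definition the counit of $Z^\rho(T)$, and this is $J_H^\rho(T)$.
\end{proof}

Under the hypotheses on $H$ of \cite{LN2} the framing can be forgotten, and the formula applies to all balanced sutured manifolds.

\begin{corollary}\label{cor:torsion}
Every balanced sutured manifold $(M,\c)$ becomes some $(M_T,\c_T)$ after attaching product handles. Extend $\rho$ trivially over the handles. If $H$ is involutory with two-sided integral and cointegral, then for every $\rho$,
\[
I_H^\rho(M,\c)\doteq J_H^\rho(T),
\]
up to a factor $(\pm1)^{|\La|}r_H(\rho(\d))$ with $\d\in\pi_1(M)$. In particular, for every $\rho:\pi_1(M)\to GL(n,\C)$, the twisted Reidemeister torsion of $(M,\c)$, in the conventions of \cite{LN2}, is
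\[
\tau^\rho(M,\c)\doteq J^\rho_{\La(\C^n)}(T),
\]
up to $\pm\det\rho(\d)$.
\end{corollary}

\begin{proof}
Product handles do not change the network of \cite{LN1}. Attach them until the boundary is connected, so that a framing exists by Subsection \ref{subs:framings}. Then apply Theorem \ref{thm:main} and Remark \ref{rem:LN}, noting that $\kappa=(-1)^{|\La|}$. For the exterior algebra, $\Aut(H)=GL(n,\C)$ and $r_H=\det$, and $I_H^\rho$ is the twisted torsion by \cite[Theorem 2]{LN1} and \cite[Remark 4.1]{LN2}.
\end{proof}

\begin{remark}
The framing $f_T$ is defined from the diagram, and the integer $n$ in Theorem \ref{thm:main} is a degree measured against it. We do not give a formula for $n$ in terms of signatures or characteristic classes. Nor do we compare our framing conventions with those of \cite{Kup2} for closed manifolds.
\end{remark}

\end{document}
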